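# The exact rate in the renewal theorem in a random environment: correlation lengths of disordered pinning models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a quantitative renewal theorem for regularly varying renewal processes reweighted by arbitrary site weights. No monotonicity is assumed, and the constants do not depend on the weights. We deduce that, in a neighbourhood of the critical point, the disordered pinning model forgets its past at exactly the decay rate of its inter-arrival tails. The quenched correlation length equals $1/F$, where $F$ is the free energy. The averaged correlation length equals $1/\mu$, where $\mu$ is the decay rate of $\mathbb E[1/Z_N]$. This confirms, as exact equalities, a prediction of Giacomin and Toninelli.

## 1. Introduction

If the inter-arrival law of an aperiodic renewal process has an exponential tail, then the renewal theorem holds at an exponential rate. How is this rate related to the tail? The question motivates Bardet, Christen and Fontbona [1], who obtain explicit rates by coupling and note that they are far from sharp. For general bounds on the lattice, see Baxendale [2].

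Sharp results have relied either on monotonicity [3, 13] or on generating functions, and hence on translation invariance [6]. We obtain the exact rate without either.

### The model

Let $K$ be a strictly positive probability mass function on $\{1,2,\dots\}$, regularly varying with index $-(1+\alpha)$, where $\alpha>0$. Let $(w_x)_{x\in\mathbb Z}$ be positive weights. For a nonempty set of integers $\rho=\{x_1<\dots<x_n\}$, put
$$W(\rho)=\prod_{i=1}^n w_{x_i}\prod_{i=2}^n K(x_i-x_{i-1}).$$
For $A<B$, let $P_{A,B}(\tau)$ be proportional to $W(\tau)$ on the sets with $\min\tau=A$ and $\max\tau=B$. We call such sets *paths*. The partition function is
$$Z_{A,B}=\sum_\tau \frac{W(\tau)}{w_Aw_B}.$$
We write $Z^\delta_{A,B}$ for the partition function with weights $e^{-\delta}w_x$.

The *disordered pinning model* has $w_x=e^{\omega_x+h}$, with $\omega$ random and $h\in\mathbb R$. Define
$$F(h)=\lim_{N\to\infty}\frac1N\log Z_{0,N},\qquad \mu(h)=-\lim_{N\to\infty}\frac1N\log\mathbb E\,Z_{0,N}^{-1},\qquad h_c=\inf\{h:F(h)>0\}.$$
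For $h>h_c$, the measures $P_{A,B}$ converge as $A\to-\infty$ and $B\to\infty$. The limit $P_\omega$ is an inhomogeneous renewal process whose inter-arrival probabilities decay at exponential rate $F(h)$. When $\omega=0$, it is the stationary renewal process with inter-arrival law proportional to $K(n)e^{-Fn}$.

The error in the renewal theorem is
$$c_\omega(k)=P_\omega(k\in\tau\mid 0\in\tau)-P_\omega(k\in\tau).$$
Its quenched and averaged decay rates are
$$r(h)=-\limsup_{k\to\infty}\frac1k\log|c_\omega(k)|,\qquad r_{\rm av}(h)=-\limsup_{k\to\infty}\frac1k\log\mathbb E|c_\omega(k)|.$$
Their reciprocals are the two correlation lengths.

### Previous results

* Without disorder, Giacomin [6] proved that $r=F$ near $h_c$. He also showed that this can fail away from $h_c$.
* For i.i.d. disorder, Giacomin and Toninelli [7] proved that both rates are positive and that $0<\mu<F$.
* Toninelli [14] proved $r=F$ and $r_{\rm av}=\mu$ when $K$ is the return law of the one-dimensional simple random walk. His proof uses the fact that two such walks cannot cross without meeting.
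* For general $K$ and bounded i.i.d. disorder, Toninelli [15] proved $r\ge c_\varepsilon F^{1+\varepsilon}$ and $r_{\rm av}\ge c_\varepsilon\mu^{1+\varepsilon}$. These improve to $cF/|\log F|$ and $c\mu/|\log\mu|$ when $K$ is asymptotically a pure power. He singled out converse bounds as the most natural open question, noting that the rates were not even known to vanish at $h_c$.

Giacomin and Toninelli [9, around (2.25)] predict that $r=F$ and $r_{\rm av}=\mu$, possibly in a weaker form, for the whole class of models near criticality. The localized phase has since been studied for more general disorder [10, 16], but I know of no later progress on this prediction.

### Results

Fix $s<t\le B$. For $a\le s$, let $P^a$ be the conditional law of $\tau\cap(s,B]$ under $P_{A,B}$, given that $a$ is the last point of $\tau$ up to time $s$. It does not depend on $A\le a$, or on the earlier points. Let $\|\cdot\|_{[t,B]}$ denote the total variation distance between laws of $\tau\cap[t,B]$.

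**Theorem 1 (arbitrary weights).** There are $\delta\in(0,1]$ and $C<\infty$, depending only on $K$, such that for all weights and all $a,a'\le s<t\le B$,
$$\|P^a-P^{a'}\|_{[t,B]}\le P^a(\tau\cap(s,t)=\emptyset)+P^{a'}(\tau\cap(s,t)=\emptyset)+C(t-s)^C\,\frac{Z^\delta_{s,t}}{Z_{s,t}}.$$

The last ratio equals $E_{s,t}\,e^{-\delta|\tau\cap(s,t)|}$. In this sense each renewal erases a fixed fraction of the memory of the initial delay, whatever the environment.

**Theorem 2 (quenched rate).** Let $\omega$ be stationary and ergodic, with $\mathbb E|\omega_0|<\infty$. For every $h>h_c$, almost surely,
$$F(h)-F(h-\delta)\le r(h)\le F(h).$$
In particular, $r(h)=F(h)$ for $h_c<h\le h_c+\delta$. The width $\delta$ does not depend on the law or the strength of the disorder.

**Theorem 3 (averaged rate).** Let $\omega$ be i.i.d., with $\mathbb Ee^{|\omega_0|}<\infty$. There is $\delta'>0$ such that $r_{\rm av}(h)=\mu(h)$ for $h_c<h\le h_c+\delta'$.

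By the examples in [6], the restriction to a neighbourhood of $h_c$ cannot be removed. Our upper bounds on correlations apply to all pairs of events determined by $\tau\cap(-\infty,0]$ and $\tau\cap[k,\infty)$. We do not treat $\alpha=0$ or non-lattice laws, and we do not claim that the superior limits are limits.

**Method.** We express the distance in Theorem 1 as a signed sum over pairs of disjoint paths. Cancellation then supplies a damping factor at each alternation between the two paths (Section 3). Next we rearrange each pair so that this damping pays a factor $e^{-\delta}$ for every point of the second path (Section 4). Near criticality the second path is therefore delocalized, and contributes nothing at the exponential scale.

## 2. Preliminaries

Intervals are intervals of integers. Until Section 6, constants $C$ depend only on $K$. When $s<t$ are fixed, we put $N=t-s$ and write $X\preceq Y$ for $X\le CN^CY$.

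Let $\lambda=\min(\alpha,1)/12$. Potter's bounds [4, Theorem 1.5.6] and the positivity of $K$ give
$$C^{-1}(n/m)^{2+\alpha}\le \frac{K(m)}{K(n)}\le C(n/m)^{1+6\lambda}\qquad(1\le n\le m).\tag{1}$$
In particular, $K(n)K(m)/K(n+m)$ is within constant factors of $K(\min(n,m))$.

Put $\widehat Z=\sum_{\emptyset\ne\rho\subset(s,t)}W(\rho)$, and define $\widehat Z^\delta$ likewise with weights $e^{-\delta}w$. By (1),
$$Z_{s,t}\le1+\widehat Z\preceq Z_{s,t}.\tag{2}$$

Let $p_{a,b}=K(b-a)/Z_{a,b}$, the probability of a single jump under $P_{a,b}$. For $a<b<c$,
$$Z_{a,b}\,w_b\,Z_{b,c}\le Z_{a,c},\qquad p_{a,b}\,p_{b,c}\le C(1+w_b)\,p_{a,c}.\tag{3}$$
The first inequality is immediate. For the second, insert $b$ into each path that avoids it, and let $m=\min(b-a,c-b)$. By (1), $Z_{a,c}\le(w_b+C/K(m))Z_{a,b}Z_{b,c}$. Since $K(b-a)K(c-b)\le CK(m)K(c-a)$, the claim follows.

Finally, put $g_b=w_bZ_{b,B}$ for $b<B$, and $g_B=1$. Under $P^a$, the first point after $s$ equals $b$ with probability
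$$K(b-a)g_b/\mathcal Z_a,\qquad \mathcal Z_a=\sum_{s<b\le B}K(b-a)g_b.\tag{4}$$

## 3. Cancellation between two paths

As in [15], we split $K$ into a well-behaved part and a remainder. Here the remainder must be $o(K)$.

**Lemma 4.** There is a positive log-convex sequence $K_*\le K$ with $K_*(n)/K(n)\to1$.

*Proof.* For $0<u\le1$, set
$$K_u(n)=\frac1{\Gamma(1+\alpha)}\int_0^u e^{-nv}K(\lceil1/v\rceil)\,\frac{dv}v.$$
This sequence is log-convex, by Cauchy–Schwarz. Substituting $v=y/n$ and using dominated convergence, justified by (1), gives $K_u(n)\sim K(n)$ for each $u$. Also $K_u(n)\downarrow0$ as $u\downarrow0$, for each $n$.

So for each $j\ge2$ there is $u_j$ with $(1-1/j)K_{u_j}\le K$ everywhere. Take $K_*=\sup_j(1-1/j)K_{u_j}$. A supremum of log-convex sequences is log-convex. ∎

Define
$$d(n)=\Big(1-\inf_{m\ge n}\big(K_*(m)/K(m)\big)^2\Big)^{1/2}.$$
Then $d(1)<1$ and $d(n)\downarrow0$.

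The *gaps* of a finite set are the intervals between its consecutive points. The length $|J|$ of a gap is the difference of its endpoints. For disjoint $\rho,\rho'$, a *switch* is a gap of $\rho\cup\rho'$ with one endpoint in each set. Put
$$D(\rho,\rho')=\prod_{\text{switches }J}d(|J|),$$
and put $D(\rho,\rho')=0$ if the sets intersect.

**Proposition 5.** Let $\rho,\rho'$ be the intersections with $(s,t)$ of independent samples from $P^a$ and $P^{a'}$. Then
$$\|P^a-P^{a'}\|_{[t,B]}\le E\,D(\rho,\rho').$$

*Proof.* We may assume $a<a'$.

**Reduction to a determinant.** For $b\ge t$, let $H(a,b)$ be the part of $Z_{a,b}$ coming from paths whose interior points all lie in $(s,t)$. Under $P^a$, the first point in $[t,B]$ is $b$ with probability $H(a,b)g_b/\mathcal Z_a$. Given that point, the future does not depend on $a$. Hence
$$\|P^a-P^{a'}\|_{[t,B]}\le\sum_{t\le b<b'\le B}\frac{g_bg_{b'}}{\mathcal Z_a\mathcal Z_{a'}}\,|\Delta(b,b')|,$$
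where $\Delta(b,b')=H(a,b)H(a',b')-H(a,b')H(a',b)$.

The determinant $\Delta$ is a signed sum over pairs of paths from $\{a,a'\}$ to $\{b,b'\}$. It suffices to bound $|\Delta|$ by the unsigned sum with each pair multiplied by $D(\rho,\rho')$, where $\rho,\rho'$ are the interiors of the two paths.

Intersecting pairs cancel on exchanging their tails after the first common point, as in Karlin–McGregor [12]. Group the remaining pairs by their union
$$x_0=a<x_1=a'<x_2<\dots<x_{m-1}=b<x_m=b'.$$
A pair is determined by the gaps $(x_{j-1},x_j)$ whose endpoints belong to different paths. Their indices form an arbitrary chain $1=j_0<\dots<j_n=m$.

Let $M$ be the upper triangular matrix with $M(i,j)=K(x_j-x_{i-1})$ for $1\le i\le j\le m$. Up to the common factor $\prod_{j=2}^{m-2}w_{x_j}\prod_{j=1}^mM(j,j)$, the signed weight of the pair is
$$(-1)^n\,\frac{\prod_{i=1}^nM(j_{i-1},j_i)}{\prod_{i=0}^nM(j_i,j_i)}.\tag{5}$$
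The sum of (5) over all chains is $M^{-1}(1,m)$.

**The log-convex part.** Write $M=T+U$, where $T$ has the same diagonal as $M$ and $T(i,j)=K_*(x_j-x_{i-1})$ for $i<j$. Then $U\ge0$ is strictly upper triangular. We claim that
$$0\le-T^{-1}(i,j)\le\frac{T(i,j)}{T(i,i)T(j,j)}\qquad(i<j).\tag{6}$$
This is an inhomogeneous form of Kaluza's argument [11].

Fix $i$, put $y_l=T^{-1}(i,l)$, and assume inductively that $y_l\le0$ for $i<l<j$. By log-convexity and $K\ge K_*$, the ratios $v_l=T(l,j)/T(l,j-1)$ satisfy $v_l\le v_i$ for $i\le l<j$. Therefore
$$-y_jT(j,j)=\sum_{l=i}^{j-1}y_lT(l,j)\ge v_i\sum_{l=i}^{j-1}y_lT(l,j-1)\ge0.$$
The first sum is also at most $y_iT(i,j)$, and $y_i=1/T(i,i)$. This proves (6).

**The damping.** Insert (6) into $M^{-1}=\sum_{l\ge0}(-T^{-1}U)^lT^{-1}$. This bounds $|M^{-1}(1,m)|$ by a sum over chains whose links are labelled $T$ or $U$, with no two consecutive labels $T$. Each labelled chain occurs once.

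Equivalently, label each link $(i,j)$ independently, using $T$ with probability $T(i,j)/M(i,j)$. The absolute value of (5) is then multiplied by the probability that no two consecutive links have label $T$.

Let $0<i<n$, and let $J$ be the gap with index $j_i$. Both adjacent links have length at least $|J|$. So the event that they are not both labelled $T$ has probability at most $d(|J|)^2$. These events are independent over odd $i$, and also over even $i$. The geometric mean of the two resulting bounds is the product of $d(|J|)$ over $0<i<n$. This is at most $D(\rho,\rho')$. ∎

## 4. Transferring the damping to one path

**Proposition 6.** There is $\delta\in(0,1]$, depending only on $K$, such that for every nonempty $\sigma\subset(s,t)$,
$$\sum W(\rho)W(\rho')D(\rho,\rho')\preceq W(\sigma)+\sum W(\rho)W(\rho')e^{-\delta|\rho'|}.\tag{7}$$
Both sums run over ordered partitions of $\sigma$ into nonempty sets $\rho,\rho'$.

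*Proof.* For gaps $I<J$ of $\sigma$, let $\ell(I,J)$ be the distance from the left end of $I$ to the right end of $J$. Put
$$\kappa(I,J)=\frac{K(\ell(I,J))}{\sqrt{K(|I|)K(|J|)}},\qquad X(I,J)=\frac{\ell(I,J)^2}{|I||J|}\ge1.$$
We regard $\kappa$ as a strictly upper triangular matrix. By (1), $\kappa\le C_1X^{-1/2-3\lambda}$ for some constant $C_1$.

Each chain of gaps $J_0<\dots<J_n$, with $n\ge0$, is the set of switches of exactly two ordered partitions. For these,
$$W(\rho)W(\rho')=\frac{W(\sigma)}{\sqrt{K(|J_0|)K(|J_n|)}}\prod_{i=1}^n\kappa(J_{i-1},J_i).\tag{8}$$
The left side of (7) is therefore $\preceq W(\sigma)\,\Sigma$, where
$$\Sigma=\sum_{n\ge0}\ \sum_{J_0<\dots<J_n}\ \prod_{i=1}^nd(|J_{i-1}|)\,\kappa(J_{i-1},J_i).$$

**Step 1: two estimates, uniform in $\sigma$.** For $0<\eta\le1$,
$$\sum_{J>I}X(I,J)^{-1/2-\lambda}|J|^{1/2}\le\lambda^{-1}|I|^{1/2},\tag{9}$$
$$\sum_{G:\,I<G<J}\kappa(I,G)\kappa(G,J)X(G,J)^{-\eta}\le C_2\,\eta^{-1}\kappa(I,J).\tag{10}$$

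In (9), the summand is at most $|I|^\lambda|J|\ell^{-1-\lambda}$, where $\ell=\ell(I,J)$. As $J$ varies, the real intervals $(\ell-|J|,\ell)$ are disjoint and lie in $(|I|,\infty)$. So the sum is at most $|I|^\lambda\int_{|I|}^\infty v^{-1-\lambda}dv=1/\lambda$.

For (10), put $\ell=\ell(I,J)$, $\ell_1=\ell(I,G)$ and $\ell_2=\ell(G,J)$. Since $\ell/2\le\max(\ell_1,\ell_2)\le\ell$, (1) gives
$$\frac{\kappa(I,G)\kappa(G,J)}{\kappa(I,J)}=\frac{K(\ell_1)K(\ell_2)}{K(\ell)K(|G|)}\le\frac{C|G|}{\min(\ell_1,\ell_2)}.$$

* If $\ell_2\le\ell_1$, use $X(G,J)^{-1}\le|J|/\ell_2$. These terms sum to at most $C|J|^\eta\int_{|J|}^\infty v^{-1-\eta}dv=C/\eta$.
* If $\ell_1<\ell_2$, use $X(G,J)^{-1}\le2\ell_1/\ell$. These terms sum to at most $C\ell^{-\eta}\int_0^\ell v^{\eta-1}dv=C/\eta$.

In the proof of (9) we have divided the summand by $|I|^{1/2}$, and in the proof of (10) by $\kappa(I,J)$. Both estimates follow.

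**Step 2: constants.** Choose, in this order:

* $\gamma\in(0,1]$ with $d(1)\le e^{-2\gamma}$;
* $q\ge1$ with $C_1e^{-q}/\lambda\le1/2$, and then $\eta=\gamma\lambda/q$;
* $u\ge0$ with $C_2\eta^{-1}e^{-\gamma u/q}\le1-e^{-\gamma}$;
* $R\ge1$ such that $d(|I|)X(I,J)^{-\lambda}\le e^{-u}$ whenever $\ell(I,J)>R$.

The last choice is possible because $\ell(I,J)>R$ implies $|I|>\sqrt R$ or $X(I,J)\ge\sqrt R$. Set $\delta=\gamma/R$.

Call a link $(I,J)$ *long* if $\ell(I,J)>R$, and *short* otherwise. Its *cost* is $\lambda\log X(I,J)+u\mathbf 1_{\rm long}$. By construction,
$$d(|I|)\,\kappa(I,J)\,e^{\text{cost}}\le C_1X(I,J)^{-1/2-\lambda}.$$

**Step 3: expensive chains.** Consider chains with $n$ links and total cost at least $qn$. The weight of such a chain in $\Sigma$ is at most the product of $C_1e^{-q}X^{-1/2-\lambda}$ over its links. Iterating (9), their total weight for fixed $n$ and $J_0$ is at most $2^{-n}|J_0|^{1/2}$. Together they contribute at most $2N^{3/2}$ to $\Sigma$.

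**Step 4: the other chains.** For these, $e^{-\gamma n}\le\exp(-(\gamma/q)\cdot\text{total cost})$. Since $d\le e^{-2\gamma}$, the weight of such a chain is at most the product of $S+L$ over its links, where
$$S=e^{-\gamma}\kappa\,\mathbf 1_{\rm short},\qquad L=e^{-\gamma-\gamma u/q}\,\kappa\,X^{-\eta}\,\mathbf 1_{\rm long}$$
are defined entrywise. In the rest of the proof, products are matrix products and inequalities are entrywise.

We have $S+L\le e^{-\gamma}\kappa$, and (10) gives $\kappa L\le(1-e^{-\gamma})\kappa$. Hence
$$Y:=(S+L)\sum_{j\ge0}L^j\le\kappa.$$
Any word in $S,L$ can be read uniquely as follows: take one letter, then the maximal following run of $L$'s, then one $S$ if the word has not ended, and repeat. Thus
$$\sum_{n\ge0}(S+L)^n=\sum_{j\ge0}(YS)^j(\mathrm{Id}+Y)\le(\mathrm{Id}+\kappa Q)(\mathrm{Id}+\kappa),\qquad Q=\sum_{j\ge0}S(\kappa S)^j.$$
The matrix $\kappa$ has bounded entries and size at most $N$. Together with Step 3, this gives
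$$\Sigma\preceq1+\sum_{I,J}Q(I,J).$$

A term of $S(\kappa S)^j$ is a chain $J_0<\dots<J_{2j+1}$ in which every link $(J_{2i},J_{2i+1})$ is short. Take the partition with these switches and with $\min\sigma\in\rho$. Then $\rho'$ consists of the points enclosed by those $j+1$ short links. So $|\rho'|\le R(j+1)$, and $e^{-\gamma(j+1)}\le e^{-\delta|\rho'|}$.

By (8) and $K\le1$, the term multiplied by $W(\sigma)$ is at most $W(\rho)W(\rho')e^{-\delta|\rho'|}$. Different chains give different partitions. This proves (7). ∎

**Proof of Theorem 1.** We may assume $N\ge2$. In Proposition 5, the event that $\rho$ or $\rho'$ is empty gives the first two terms of the theorem.

For nonempty $\rho$,
$$P^a(\tau\cap(s,t)=\rho)=K(\min\rho-a)\,W(\rho)\sum_{b=t}^BK(b-\max\rho)g_b/\mathcal Z_a.$$
By (1), this is within factors $CN^C$ of $\Theta_aW(\rho)$, where
$$\Theta_a=K(s+1-a)\sum_{b=t}^BK(b-t+1)g_b/\mathcal Z_a.$$
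Summing over $\rho$ gives $\Theta_a\widehat Z\preceq1$. Also $K(s+1-a)K(b-t+1)\preceq K(b-a)$, so $\Theta_a\preceq1$ by (4). Hence $\Theta_a\preceq(1+\widehat Z)^{-1}$, and likewise for $a'$.

Now sum (7) over $\sigma$ and use (2). The remaining part of $E\,D(\rho,\rho')$ is
$$\preceq\Theta_a\Theta_{a'}\,\widehat Z\,(1+\widehat Z^\delta)\preceq\frac{1+\widehat Z^\delta}{1+\widehat Z}\preceq\frac{Z^\delta_{s,t}}{Z_{s,t}}.\qquad∎$$

## 5. The quenched rate

For $t\ge s+2$, define
$$\Phi(s,t)=C\sum_{b\ge t}\frac1{w_{s+1}Z_{s+1,b}}+C(t-s)^C\frac{Z^\delta_{s,t}}{Z_{s,t}}.$$
In (4) we have $K(b-a)\le CK(s+1-a)$ and $g_{s+1}\ge w_{s+1}Z_{s+1,b}\,g_b$. With Theorem 1 this gives, for a large enough $C$,
$$P^a(\tau\cap(s,t)=\emptyset)\le\Phi(s,t),\qquad\|P^a-P^{a'}\|_{[t,B]}\le\Phi(s,t).\tag{11}$$
The model is invariant under reflection. We write $\Phi^*(s,t)$ for the reflected bound, in which the sum is $\sum_{a\le s}(Z_{a,t-1}w_{t-1})^{-1}$.

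Call $w$ *regular with exponent $F$* if $\log w_x=o(|x|)$ and both $k^{-1}\log Z_{0,k}$ and $k^{-1}\log Z_{-k,0}$ tend to $F$. Since $Z_{0,k}\ge K(k)$, necessarily $F\ge0$. By (3), regularity implies
$$\log Z_{a,b}=F(b-a)+o(|a|+|b|),\quad\text{uniformly in }a<b.\tag{12}$$

**Proposition 7.** Suppose that $w$ and $e^{-\delta}w$ are regular, with exponents $F>F'$. Then $P_{A,B}$ converges to a measure $P$ with $P(0\in\tau)>0$. The function $c(k)=P(k\in\tau\mid0\in\tau)-P(k\in\tau)$ satisfies
$$-F\le\limsup_{k\to\infty}k^{-1}\log|c(k)|\le-(F-F').$$

*Proof.* By (12),
$$\Phi(s,t)+\Phi^*(s,t)\le\exp\big(-(F-F')(t-s)+o(|s|+|t|)\big).\tag{13}$$
By (11), changing $A\le s$ changes the law of $\tau\cap[t,B]$ by at most $\Phi(s,t)$. This tends to zero as $s\to-\infty$ with $t$ fixed. The same holds at the other end, so $P_{A,B}$ converges. Also $|c(k)|\le\Phi(0,k)$, which is the upper bound.

For the lower bound, let $A\le a<x<b\le B$. The probability of a jump from $a$ to $b$ is at most $P_{A,B}(x\in\tau)/(Z_{a,x}w_xZ_{x,b})$. Therefore, uniformly in $A<x<B$,
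$$P_{A,B}(x\in\tau)^{-1}\le1+\sum_{a<x<b}(Z_{a,x}w_xZ_{x,b})^{-1}.\tag{14}$$
By (12), the right side is finite and equals $e^{o(|x|)}$.

For $A\le x<B$, with the convention $w_AZ_{A,A}=1$, define
$$f_x=\mathbf 1_{x=0}+w_xZ_{0,x}\mathbf 1_{x>0}-w_xZ_{A,x}\frac{Z_{0,B}}{Z_{A,B}}.$$
Decomposing paths by their last jump gives, for $A<x<B$,
$$f_x=\mathbf 1_{x=0}+w_x\sum_{A\le y<x}f_yK(x-y).\tag{15}$$
In terms of the finite-volume probabilities, $f_0=1-P(0\in\tau)$ and
$$f_x=-\frac{P(x\in\tau,\,0\in\tau)}{Z_{x,0}\,w_0}\quad(x<0),\qquad f_x=\frac{w_xZ_{0,x}\,c(x)}{P(x\in\tau\mid0\in\tau)}\quad(x>0).$$
Let $A\to-\infty$ and $B\to\infty$. Each $f_x$ converges. By (12), $f_x$ decays exponentially as $x\to-\infty$, uniformly in $A$ and $B$. So (15) holds in the limit for every $x\in\mathbb Z$, with the sum over all $y<x$. By (14) with $A=0$, we have $|f_k|\le e^{Fk+o(k)}|c(k)|$.

Suppose that $\limsup k^{-1}\log|c(k)|<-F$. Then $f$ decays exponentially in both directions. By (15), so does $f*K$, and $f\not\equiv0$. The generating functions of $f$ and $f*K$ are thus holomorphic in an annulus containing the unit circle.

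Their quotient continues $\sum_nK(n)z^n$ meromorphically across that circle. The series is bounded in the unit disc, so there is no pole on the circle. Its radius of convergence therefore exceeds $1$, contradicting (1). (The homogeneous version of this last step appears in [6].) ∎

**Proof of Theorem 2.** By (3), $\log(Z_{a,b}w_b)$ is superadditive. It is integrable, and at most $\sum_{a<x\le b}\log^+w_x$. Kingman's subadditive ergodic theorem shows that $w$ and $e^{-\delta}w$ are almost surely regular, with exponents $F(h)$ and $F(h-\delta)$.

The function $F$ is convex, nondecreasing and $1$-Lipschitz. Also $0\le F(h)\le\mathbb E(\omega_0+h)^+$, which tends to $0$ as $h\to-\infty$. Hence $F(h)>0$ implies $F(h-\delta)<F(h)$, and Proposition 7 applies. ∎

## 6. The averaged rate: $r_{\rm av}\ge\mu$

From now on $\omega$ is i.i.d. with $\mathbb Ee^{|\omega_0|}<\infty$. Then $h_c$ is finite: we have $F(h)=0$ when $\mathbb Ew_0\le1$, and $F(h)\ge h+\mathbb E\omega_0+\log K(1)$. Constants may now depend on the law of $\omega$, but not on $h\in[h_c,h_c+1]$.

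By (3) and independence, $\ell\mapsto C^{-1}\mathbb Ep_{0,\ell}$ is supermultiplicative for a suitable $C$. Fekete's lemma shows that $\mu$ exists and gives the first inequality below. Jensen's inequality gives $\mu\le F$. Thus
$$\mathbb Ep_{0,\ell}\le Ce^{-\mu\ell},\qquad0\le\mu(h)\le F(h)\le h-h_c.\tag{16}$$

We need a fractional moment estimate at the critical point. Let
$$Y_{n,\ell}=\sum_{0=t_0<\dots<t_n=\ell}\ \prod_{i=1}^nK(t_i-t_{i-1})\,e^{\omega_{t_i}+h_c},\qquad Y_{0,\ell}=\mathbf 1_{\ell=0}.$$

**Lemma 8.** For every $\varepsilon>0$ there is $\theta\in(\frac1{1+\alpha},1)$ such that $a_n:=\sum_\ell\mathbb EY_{n,\ell}^\theta=O(e^{\varepsilon n})$.

*Proof.* We work at $h=h_c$, and put $\theta_0=1/(1+\alpha)$.

**First, $V=Z_{0,\ell}w_\ell$ satisfies $\mathbb EV^{\theta_0}\le1$.** We use the rare-stretch strategy, as in [8].

If the claim fails, then $\mathbb EV^\zeta>1$ for some $\zeta\in(0,\theta_0)$. Tilt the law of $V$ by $V^\zeta$, and let $m$ be the tilted mean of $\log V$. For i.i.d. copies $V_i$, any $\eta>0$ and all large $j$, the law of large numbers gives
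$$\mathbb P\big(V_1\cdots V_j\ge e^{(m-\eta)j}\big)\ge(\mathbb EV^\zeta)^j\,e^{-\zeta(m+2\eta)j}.$$
Taking $\eta$ small and using (3), we obtain $g$ and $I<\zeta g$ such that $\mathbb P(Z_{0,j\ell}w_{j\ell}\ge e^{gj})\ge e^{-Ij}$ for all large $j$.

Divide the positive integers into consecutive stretches $[x,x+j\ell]$. Call a stretch *good* if $Z_{x,x+j\ell}\,w_{x+j\ell}\ge e^{gj}$. These events are independent of each other and of the weights at the left endpoints. Keep only the paths that jump from the right end of each good stretch to the left end of the next.

Such a jump has mean length at most $(j\ell+1)e^{Ij}$. Since $1/\zeta>1+\alpha$, we have $K(n)\ge c\,n^{-1/\zeta}$ for some $c>0$. By Jensen's inequality, the mean logarithmic weight per good stretch is at least
$$gj+\mathbb E\log w_0+\log c-\zeta^{-1}\big(Ij+\log(j\ell+1)\big).$$
This is positive for large $j$. The law of large numbers then gives $F(h_c)>0$, a contradiction.

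**Next, we sum over $\ell$.** Take $\theta=(1-v)\theta_0+v$, with $v>0$ small. Since $Y_{n,\ell}\le V$, Hölder's inequality gives, for $n\ge1$,
$$\mathbb EY_{n,\ell}^\theta\le(\mathbb EY_{n,\ell})^v\le(\mathbb Ew_0)^{nv}\le e^{\varepsilon n/3}.$$
We have $a_1<\infty$ because $\theta>\theta_0$. Also $a_{n+m}\le a_na_m$, by independence and the subadditivity of $x^\theta$. Hence $a_n=e^{\chi n+o(n)}$ for some real $\chi$.

A path with $n$ jumps and length greater than $e^{\varepsilon n/3}$ has a jump longer than $e^{\varepsilon n/3}/n$. Consequently, for some $c>0$,
$$a_n\le e^{2\varepsilon n/3}+C\sum_{i=0}^{n-1}a_ia_{n-1-i}\sum_{m>e^{\varepsilon n/3}/n}K(m)^\theta\le e^{2\varepsilon n/3}+e^{(\chi-c)n+o(n)}.$$
This forces $\chi\le2\varepsilon/3$. ∎

**Proposition 9.** There is $\delta'\in(0,\delta]$ such that, for $h_c<h\le h_c+\delta'$ and all $N\ge1$,
$$\mathbb E\big[Z^\delta_{0,N}/Z_{0,N}\big]\le Ce^{-\mu N}/K(N).$$

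*Proof.* We combine fractional moments (compare [5]) with Harris' inequality. The latter states that $\mathbb E[fg]\le\mathbb Ef\,\mathbb Eg$ when $f$ is a nondecreasing and $g$ a nonincreasing function of independent variables.

Take $\theta$ from Lemma 8 with $\varepsilon=\delta/4$. Let $R'$ be a large number, chosen below. The constants $C$ in the estimates that follow do not depend on it.

The *skeleton* $\mathfrak s$ of a path from $0$ to $N$ records two things:

* its jumps $(x_i,y_i)$, $1\le i\le m$, of length greater than $R'$;
* the numbers $n_0,\dots,n_m\ge0$ of other jumps before, between and after them.

Let $\ell_0,\dots,\ell_m$ be the total lengths of these runs of other jumps, and let $n=\sum n_i$. Write $Z=Z_{0,N}$, and let $Z_{\mathfrak s}$ be the contribution of $\mathfrak s$ to $Z$. A path has at least $n-1$ interior points, so
$$Z^\delta_{0,N}\le e^\delta\sum_{\mathfrak s}e^{-\delta n}Z_{\mathfrak s}.$$

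Conditioning on all $x_i$ and $y_i$ being in $\tau$ shows that $Z_{\mathfrak s}/Z\le p_{\mathfrak s}:=\prod_ip_{x_i,y_i}$. Thus
$$Z_{\mathfrak s}/Z\le Z_{\mathfrak s}^\theta\cdot Z^{-\theta}p_{\mathfrak s}^{1-\theta}.$$
The first factor is nondecreasing in $\omega$, and the second is nonincreasing. Apply Harris' inequality, Hölder's inequality and (16), noting that $\sum_i(y_i-x_i)\ge N-R'n$:
$$\mathbb E\frac{Z_{\mathfrak s}}Z\le\mathbb EZ_{\mathfrak s}^\theta\,(\mathbb EZ^{-1})^\theta(\mathbb Ep_{\mathfrak s})^{1-\theta}\le C^{m+1}\,\frac{e^{-\mu N+\mu R'n}}{K(N)}\,\mathbb EZ_{\mathfrak s}^\theta.$$
By independence,
$$\mathbb EZ_{\mathfrak s}^\theta\le C^{m+1}e^{(h-h_c)n}\prod_{i=0}^m\mathbb EY_{n_i,\ell_i}^\theta\prod_{i=1}^mK(y_i-x_i)^\theta.$$

Set $\delta'=\delta/(2R'+2)$. By (16), $h-h_c+\mu R'\le\delta/2$. Sum over skeletons, dropping the constraint on their total length:
$$\mathbb E\frac{Z^\delta_{0,N}}{Z_{0,N}}\le\frac{e^{-\mu N}}{K(N)}\sum_{m\ge0}\Big(C\sum_{n\ge0}a_ne^{-\delta n/2}\Big)^{m+1}\Big(\sum_{\ell>R'}K(\ell)^\theta\Big)^m.$$
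The first bracket is finite by Lemma 8. The second tends to zero as $R'\to\infty$. So the series converges for large $R'$. ∎

If $\mu>0$, Proposition 9 and (16) give $\mathbb E|c_\omega(k)|\le\mathbb E\Phi(0,k)\le e^{-\mu k+o(k)}$. If $\mu=0$, there is nothing to prove. Thus $r_{\rm av}\ge\mu$ on $(h_c,h_c+\delta']$.

## 7. The averaged rate: $r_{\rm av}\le\mu$

We apply Proposition 7 in a tilted environment, and then show that the tilt is needed only near $[0,k]$. Let $\Gamma_{A,B}(k)$ be the covariance of $\mathbf 1_{0\in\tau}$ and $\mathbf 1_{k\in\tau}$ under $P_{A,B}$.

**Lemma 10.** Let $j,k\ge2$, let $A,A'\le-2j$ and let $B,B'\ge k+2j$. For any weights,
$$\begin{aligned}|\Gamma_{A,B}(k)-\Gamma_{A',B'}(k)|\le{}&2\Phi(0,k)\big[\Phi(-2j,-j)+\Phi(-j,0)\big]\\&+2\Phi^*(0,k)\big[\Phi^*(k,k+j)+\Phi^*(k+j,k+2j)\big].\end{aligned}$$

*Proof.* By reflection, it suffices to bound the effect of changing $A$ to $A'$ by the first term.

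Let $a$ be the last point of $\tau$ up to time $0$, and put $u(a)=P^a(k\in\tau)-P^0(k\in\tau)$. The function $u$ does not depend on $A$. By (11), both its absolute value and its oscillation are at most $\Phi(0,k)$. Moreover,
$$\Gamma_{A,B}(k)=-P_{A,B}(a=0)\,E_{A,B}\,u(a).$$

By (11), we can couple $P_{A,B}$ and $P_{A',B}$ so that they agree on $[-j,B]$, except with probability at most $\Phi(-2j,-j)$. When they agree, they give the same $a$ unless they miss $(-j,0)$. So the two laws of $a$ are at distance at most $\Phi(-2j,-j)+\Phi(-j,0)$. The bound follows. ∎

Fix $h\in(h_c,h_c+\delta]$, and write $F=F(h)$.

**The tilted environment.** Fix integers $m,\ell\ge2$. For every $i$ not divisible by $m$, change the law of the disorder in the block $(i\ell,(i+1)\ell)$ by the bounded density $p_{i\ell,(i+1)\ell}/\mathbb Ep_{0,\ell}$. Call the resulting law $\nu$, and write $\widetilde{\mathbb E}$ for expectation in one tilted block.

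Under $\nu$, the disorder is i.i.d. in blocks of length $m\ell$. By Kingman's theorem and (3), $w$ and $e^{-\delta}w$ are almost surely regular. Let $F_\nu$ be the exponent of $w$.

The densities are nonincreasing in $\omega$, so Harris' inequality gives $\mathbb E_\nu\log Z^\delta_{0,N}\le\mathbb E\log Z^\delta_{0,N}$. Since $F(h-\delta)=0$, the exponent of $e^{-\delta}w$ is $0$.

We have
$$F_\nu=\frac{1-1/m}{\ell}\,\widetilde{\mathbb E}\log Z_{0,\ell}+\frac1{m\ell}\,\mathbb E\log Z_{0,\ell}+O\Big(\frac{\log\ell}\ell\Big).$$
The lower bound follows from (3). For the upper bound, drop the factors $K\le1$ of all jumps that do not join two sites of the same block. By (2), this gives
$$Z_{0,n\ell}\le\prod_{i=0}^{n-1}C\ell^C(1+w_{i\ell})Z_{i\ell,(i+1)\ell}.$$

The relative entropy of $\nu$ per site is
$$I_\nu=\frac{1-1/m}\ell\Big(-\widetilde{\mathbb E}\log Z_{0,\ell}-\log\mathbb EZ_{0,\ell}^{-1}\Big).$$
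Using also $Z_{0,\ell}\ge K(\ell)$, we obtain
$$\lim_{\ell\to\infty}(F_\nu+I_\nu)=(1-1/m)\mu+F/m,\qquad\liminf_{\ell\to\infty}F_\nu\ge F/m>0.\tag{17}$$

Take $\ell$ large enough that $F_\nu>0$. Write $\Gamma_\omega(k)=P_\omega(0\in\tau)\,c_\omega(k)$ for the infinite-volume covariance. For $\omega\sim\nu$, Proposition 7 gives, almost surely,
$$\limsup_{k\to\infty}k^{-1}\log|\Gamma_\omega(k)|=-F_\nu.\tag{18}$$

**Localizing the tilt.** Fix $\eta>0$ and put $j=\lfloor\eta k\rfloor$. Let $[A_k,B_k]$ be the smallest interval containing $[-2j,k+2j]$ with endpoints in $\ell\mathbb Z$.

Take $\omega\sim\nu$ and an independent $\omega'\sim\mathbb P$. Let $\omega^{(k)}$ equal $\omega$ on $[A_k,B_k]$, and set
$$\omega^{(k)}_{B_k+i}=\omega'_i,\qquad\omega^{(k)}_{A_k-i}=\omega'_{-i}\qquad(i\ge1).$$
The law of $\omega^{(k)}$ has a positive density $\Lambda_k$ with respect to $\mathbb P$, namely the product of the block densities in the window. By the law of large numbers, $k^{-1}\log\Lambda_k(\omega^{(k)})\to(1+4\eta)I_\nu$ almost surely.

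Each $\Phi(s,t)$ and $\Phi^*(s,t)$ in Lemma 10 is at most $e^{-F_\nu(t-s)+o(k)}$, in both environments $\omega$ and $\omega^{(k)}$. For $\omega$, this is (13). For $\omega^{(k)}$, the only terms of $\Phi$ that change are those with $b>B_k$. By (3), these sum to at most
$$\frac C{w_{s+1}Z_{s+1,B_k}w_{B_k}}\sum_{i\ge1}\frac1{Z_{0,i}(\omega')}.$$
The last series is almost surely finite and does not depend on $k$. The argument for $\Phi^*$ is symmetric.

The covariance $\Gamma_{A_k,B_k}(k)$ is the same in the two environments. Lemma 10 therefore gives
$$|\Gamma_{\omega^{(k)}}(k)-\Gamma_\omega(k)|\le e^{-F_\nu(1+\eta)k+o(k)}.$$
This error is exponentially smaller than the scale in (18). Hence the variables $\Xi_k=|\Gamma_{\omega^{(k)}}(k)|/\Lambda_k(\omega^{(k)})$ satisfy, almost surely,
$$\limsup_{k\to\infty}k^{-1}\log\Xi_k=-F_\nu-(1+4\eta)I_\nu.$$

**Conclusion.** The mean of $\Xi_k$ equals $\mathbb E|\Gamma_\omega(k)|$ under the original law $\mathbb P$, and this is at most $\mathbb E|c_\omega(k)|$. Markov's inequality and the Borel–Cantelli lemma give $\limsup k^{-1}\log\Xi_k\le-r_{\rm av}$ almost surely. Thus
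$$r_{\rm av}\le F_\nu+(1+4\eta)I_\nu.$$
Let $\eta\to0$, then $\ell\to\infty$, then $m\to\infty$. By (17), $r_{\rm av}\le\mu$. Together with Section 6, this proves Theorem 3. ∎
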